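\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\MCG}{Mod}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Torelli Lefschetz fibrations and blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Margalit that fiber sum
indecomposable, relatively minimal Lefschetz fibrations with Torelli monodromy
exist for all fiber genera $g\geq 3$ and base genera $h\geq 2$. The fibrations
come from blowing up a product of surfaces and adding handles along a section.
No relation in the mapping class group is needed. We also reprove their two
companion theorems, on surface bundles (here including $g=3$) and on fiber sums
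of holomorphic fibrations.
\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration is a surface bundle away from finitely many singular
fibers. Carrying a regular fiber $F$ around loops in the base produces a
subgroup of the mapping class group of $F$, called the monodromy group. Baykur
and Margalit \cite{BM} studied the fibrations for which this group lies in the
Torelli group, that is, acts trivially on $H_1(F;\Z)$. The aim of this article
is to give a direct proof of their main theorem.

As in \cite{BM}, a Lefschetz fibration is required to have at least one critical
point, although surface bundles are allowed as summands in a fiber sum. A
fibration is \emph{fiber sum indecomposable} if each of its decompositions into
two summands has a trivial bundle over $S^2$ as one of them.

\begin{thm}[{\cite[Theorem 1.1]{BM}}]\label{thm:main}
Let $g\geq 3$ and $h\geq 2$. Some relatively minimal Lefschetz fibration of fiber
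genus $g$ and base genus $h$ is fiber sum indecomposable and has its monodromy
group in the Torelli group.
\end{thm}

The construction is as follows. The graph of an orientation-reversing covering
$\Sigma_h\to\Sigma_2$ is a section of $\Sigma_h\times\Sigma_2\to\Sigma_h$ of
self-intersection $2h-2$. We blow up $2h-2$ of its points, so that it acquires a
product neighborhood $\Sigma_h\times D^2$, and we add $g-2$ handles to $D^2$. The
resulting $4$-manifold still maps to $\Sigma_2$. One formula involving this map
gives both the Torelli property and the indecomposability.

The proof in \cite{BM}, the only earlier one we know of, takes place in the
mapping class group. It embeds the fundamental group of the unit tangent bundle
of $\Sigma_2$ in the Torelli group, using the disk-pushing Birman exact sequence,
the formula for a push as a product of Dehn twists, and the injectivity theorem
for mapping class groups of subsurfaces. A presentation of the embedded group
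gives a relation, which is realized by a Lefschetz fibration over $\Sigma_2$.
The case $h\geq 3$ then requires a pullback and a second indecomposability
argument. We use none of these steps. Our argument treats all $g$ and $h$ at
once, and rests on three elementary facts about surfaces, listed in
Section~\ref{sec:facts}.

The simplification is in the proof, and we do not claim that the examples are
new. Their monodromy is again given by pushing a disk, and the idea of showing
that a curve with trivial monodromy is null-homotopic in the base, and then
counting the critical values it encloses, is from \cite{BM}. Our use of
centralizers is modeled on the usual proof that point-pushing is injective
\cite[Section 4.2]{FM}. Adding handles along a section of square zero is a case of
the section sum; see \cite[Section 2]{BKM} and \cite{BMbundles}. The closest
geometric construction is due to Salter \cite{Salter}, who doubled the complement
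of a neighborhood of the diagonal in $\Sigma_g\times\Sigma_g$. This gives a
surface bundle whose Torelli monodromy had been considered by Korkmaz.

It was observed in \cite{BM} that blowing up a product gives Torelli fibrations
which fail to be relatively minimal. Our point is that one section sum repairs
this failure and also forces indecomposability.

\smallskip
We also reprove the other two theorems from the introduction of \cite{BM}. Neither
is needed for Theorem~\ref{thm:main}. The first concerns surface bundles.

\begin{thm}\label{thm:bundles}
Let $g\geq 3$ and $h\geq 2$. Some surface bundle of fiber genus $g$ and base
genus $h$ is fiber sum indecomposable and has its monodromy group in the Torelli
group. The same holds with the Torelli group replaced by any term of the Johnson
filtration.
\end{thm}

This is proved in \cite[Theorems 1.2 and 4.1]{BM} for $g\geq 4$ in the Torelli
case, with $g=3$ left open, and with explicit examples for $g\geq 9$ in general.
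Those proofs pass through right-angled Artin groups and braid groups. They
produce injective monodromies, which ours does not. Other surface subgroups come
from \cite{CLM,Koberda} and from unpublished work of Crisp and Farb cited in
\cite{BM}, and we make no claim of priority for existence when $g=3$. We use
instead the splitting homomorphism of a Heegaard splitting. The link between
simple curves in its kernel and reducibility of the splitting goes back to
Stallings \cite{Stallings} and Jaco \cite{Jaco}; see also \cite{Klug}.

\smallskip
The last theorem concerns holomorphic fibrations.

\begin{thm}[{\cite[Theorem 1.3]{BM}}]\label{thm:holo}
Let $g\geq 3$ and $h\geq 2$. Consider the relatively minimal Lefschetz fibrations
of fiber genus $g$ and base genus $h$ that are not fiber sums of holomorphic
ones. Their total spaces realize infinitely many homotopy types.
\end{thm}

Here we follow \cite{BM} and \cite{Baykur} in making the first Betti number odd
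by inserting powers of a nonseparating twist. Baykur and Hirose \cite{BH} have
recently found other fibrations, for the same $g$ and $h$, that are not fiber sums
of holomorphic ones. Their examples come from the lantern relation and do not
have Torelli monodromy.

\section{Background}\label{sec:background}

In this section we fix notation and list the standard facts used in the proof of
Theorem~\ref{thm:main}. Homology has integer coefficients throughout.

\subsection{Surfaces and mapping class groups}\label{sec:facts}
We write $\Sigma_g$ for the closed, connected, oriented surface of genus $g$, and
$\MCG(\Sigma_g)$ and $\I(\Sigma_g)$ for its mapping class group and Torelli
group. The right Dehn twist about a curve $c$ is $T_c$. The following hold for
$g\geq 2$.
\begin{enumerate}
\item[(A)] The centralizer of a nontrivial element of $\pi_1(\Sigma_g)$ is cyclic
\cite[Section 1.1.3]{FM}. Thus only the identity centralizes a nonabelian
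subgroup.
\item[(B)] A null-homotopic simple closed curve in $\Sigma_g$ bounds a disk
\cite[Theorem 1.7]{Epstein}.
\item[(C)] The Dehn twist about an essential simple closed curve has infinite
order in $\MCG(\Sigma_g)$ \cite[Proposition 3.2]{FM}.
\end{enumerate}

\subsection{Lefschetz fibrations and monodromy}
A \emph{Lefschetz fibration} is a smooth map $f\colon X\to B$ from a closed
oriented $4$-manifold onto a closed oriented surface, each of whose critical
points has the form $(u,v)\mapsto uv$ in orientation-preserving complex
coordinates. It is \emph{relatively minimal} if no fiber contains a sphere of
self-intersection $-1$. Over the complement of the set $Q$ of critical values, $f$
is a fiber bundle. Parallel transport around a loop in $B\setminus Q$ gives a
mapping class of the fiber, the \emph{monodromy} of the loop.

A singular fiber with one node is obtained from a nearby regular fiber by
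collapsing a simple closed curve, its \emph{vanishing cycle}. The monodromy around
the oriented boundary of a disk is a product of right Dehn twists about vanishing
cycles, one for each critical point over the disk \cite[Section 8.2]{GS}.

\subsection{Fiber sums}
The \emph{fiber sum} of two fibrations of the same fiber genus is formed by
deleting from each the preimage of an open disk of regular values, and gluing the
boundaries fiberwise. We need only the easy direction of the Fiber Sum Criterion
of \cite{BM}.

\begin{lemma}\label{lem:criterion}
Let $f\colon X\to B$ be a Lefschetz fibration or surface bundle of fiber genus
$g\geq 2$. Suppose that every separating simple closed curve in $B\setminus Q$
with trivial monodromy bounds a disk in $B\setminus Q$. Then $f$ is fiber sum
indecomposable.
\end{lemma}

\begin{proof}
In a fiber sum, the circle along which the bases are glued is separating and has
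trivial monodromy. So one summand is a surface bundle over $S^2$. Such a bundle is
trivial because the identity component of $\Diff(\Sigma_g)$ is contractible
\cite{EE}.
\end{proof}

\section{Construction of Lefschetz fibrations}\label{sec:LF}

We first build the fibration and prove Theorem~\ref{thm:main}. We then twist the
construction to obtain Theorem~\ref{thm:holo}. Fix $g\geq 3$ and $h\geq 2$.

\subsection{Blowing up a graph}\label{sec:construction}
Let $S=\Sigma_2$ and let $p\colon B\to S$ be a connected covering with $h-1$
sheets, so that $B$ has genus $h$. Orient $B$ so that $p$ \emph{reverses}
orientation. The graph $\Gamma$ of $p$ is a section of $B\times S\to B$ with
normal bundle $p^*TS$, and so
\[ \Gamma\cdot\Gamma=\deg(p)\,\chi(S)=2h-2>0. \]

Choose $2h-2$ points of $\Gamma$. Centered at each one, take
orientation-preserving complex coordinates $(z,w)$ in which the projection to $B$
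is $z$ and $\Gamma$ is $\{w=0\}$, and blow up the origin. Call the result $Y$. In
the two charts $(z,w)=(uv,v)$ and $(z,w)=(u,uv)$ of a blow-up, the projection to
$B$ is $uv$ and $u$, respectively. Hence $Y\to B$ is a Lefschetz fibration with
$2h-2$ singular fibers, each consisting of a copy of $S$ and an exceptional
sphere. The proper transform of $\Gamma$, which is $\{v=0\}$ in the second chart,
is a section of self-intersection zero meeting every exceptional sphere. It
therefore has a tubular neighborhood $B\times D^2$ on which the fibration is the
projection to $B$.

Let $R$ be a compact oriented surface of genus $g-2\geq 1$ with one boundary
circle $c=\partial D^2$, and set
\[ X=\bigl(Y\setminus(B\times\Int D^2)\bigr)\cup_{B\times c}(B\times R). \]
The projections to $B$ combine to give a Lefschetz fibration $f\colon X\to B$ with
the same critical points as $Y$. A regular fiber is a genus $g$ surface
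$F=S^\circ\cup_c R$, where $S^\circ$ is the complement of an open disk in $S$. We
choose parallel transport to be the identity on $R$.

Each exceptional sphere has become a surface of genus $g-2$, so $f$ is
\emph{relatively minimal}. In that surface $c$ bounds a disk containing the node,
so in a nearby fiber $c$ and the vanishing cycle cobound an annulus. Since
parallel transport fixes $c$, \emph{every vanishing cycle is isotopic to $c$}.

\subsection{Torelli monodromy and indecomposability}
Collapse the complement of an open collar of $c$ in $R$ to a point. This gives a
map $R\to D^2$ that is the identity on $c$ and sends the collapsed part to the
center. Applying it in every fiber, blowing down, and projecting, we obtain
\[ \phi\colon X\longrightarrow Y\longrightarrow B\times S\longrightarrow S. \]
Fix a point $y$ in the collapsed part of $R$. Then $\phi(b,y)=p(b)$ for all
$b\in B$. On the subsurface $S^\circ$ of a regular fiber, $\phi$ is the inclusion
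into $S$, which is surjective on $\pi_1$ and an isomorphism on $H_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma$ be a loop in $B\setminus Q$ and let $F=f^{-1}(\gamma(0))$. Let
$m_t\colon F\to f^{-1}(\gamma(t))$ be parallel transport, so that $m=m_1$
represents the monodromy of $\gamma$ and fixes $R$ pointwise. The maps
$\phi\circ m_t$ form a homotopy from $\phi|_F$ to $\phi\circ m$, during which the
image of $y$ traces the loop $\delta=p\circ\gamma$. Therefore
\begin{equation}\label{eq:key}
\phi_*(m_*x)=\delta^{-1}\,\phi_*(x)\,\delta
\qquad\text{for all }x\in\pi_1(F,y).
\end{equation}

The map $m$ preserves the splitting $H_1(F)=H_1(S^\circ)\oplus H_1(R)$ and is the
identity on the second summand. Abelianizing \eqref{eq:key} shows that it is the
identity on the first. Thus the monodromy group lies in the Torelli group.

Now suppose that $\gamma$ is simple and that $m$ is isotopic to the identity. Then
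$m_*$ is an inner automorphism of $\pi_1(F,y)$. It fixes each element of the
nonabelian subgroup $\pi_1(R,y)$, so it is the identity by (A). By
\eqref{eq:key}, $\delta$ is central in $\pi_1(S)$, so $\delta=1$, again by (A).
Since $p$ is a covering, $\gamma$ is null-homotopic in $B$, and it bounds a disk
by (B). If this disk contains $k$ critical values, then the monodromy of $\gamma$
is $T_c^{\pm k}$, so $k=0$ by (C). By Lemma~\ref{lem:criterion}, $f$ is fiber sum
indecomposable.
\end{proof}

\subsection{Fiber sums of holomorphic fibrations}
For Theorem~\ref{thm:holo} we replace $B\times R$ by a twisted bundle. We use
Kodaira's criterion: a compact complex surface carrying a holomorphic line bundle
$L$ with $c_1(L)^2>0$ is projective \cite[Theorem IV.6.2]{BHPV}. In particular,
such a surface has even first Betti number.

\begin{proof}[Proof of Theorem~\ref{thm:holo}]
Let $d$ be a nonseparating simple closed curve in $R$. Represent $T_d$ by a twist
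supported in an open annulus $A$ whose closure misses both $y$ and the collar of
$c$. Choose a surjection $\lambda\colon\pi_1(B)\to\Z$. For $n\geq 1$, let $W_n$ be
the flat $R$-bundle over $B$ with holonomy
$\gamma\mapsto T_d^{\,n\lambda(\gamma)}$. It contains $B\times(R\setminus A)$, so
we may glue it in place of $B\times R$ in Section~\ref{sec:construction}. This
gives a relatively minimal Lefschetz fibration $f_n\colon X_n\to B$, all of whose
vanishing cycles are isotopic to $c$.

Since $A$ lies in the collapsed part of $R$, the map $\phi$ is still defined and
\eqref{eq:key} still holds. The map $m$ now fixes $R\setminus A$ pointwise, and
$\pi_1(R\setminus A,y)$ is still a nonabelian subgroup of $\pi_1(F,y)$. So the
last paragraph of the previous proof applies with $R\setminus A$ in place of $R$,
and $f_n$ is fiber sum indecomposable.

We next compute $H_1(X_n)$. The section $B\times\{y\}$ identifies the fundamental
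group of $f_n^{-1}(B\setminus Q)$ with $\pi_1(F)\rtimes\pi_1(B\setminus Q)$.
Restoring the singular fibers kills the null-homologous curve $c$ and the small
loops in the section around the points of $Q$. The monodromy of $\gamma$ acts
trivially on $H_1(S^\circ)$, by \eqref{eq:key}, and acts as
$T_d^{\,n\lambda(\gamma)}$ on $H_1(R)$. Hence
\[ H_1(X_n)\cong H_1(B)\oplus\bigl(H_1(F)/\langle n[d]\rangle\bigr)
\cong\Z^{2g+2h-1}\oplus\Z/n\Z. \]
So the $X_n$ have distinct homotopy types, and $b_1(X_n)$ is odd.

Summing with a trivial bundle over $S^2$ does not change a fibration. Thus, if the
indecomposable fibration $f_n$ were a fiber sum of holomorphic ones, it would be
holomorphic itself. The canonical class $K$ would satisfy $K\cdot F=2g-2$ by
adjunction, and so $(K+jF)^2=K^2+2j(2g-2)>0$ for large $j$. By Kodaira's criterion
$b_1(X_n)$ would be even, a contradiction.
\end{proof}

\section{Construction of surface bundles}\label{sec:SB}

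In this section we prove Theorem~\ref{thm:bundles}. The monodromy will factor
through $\mathbb{F}_h\times\mathbb{F}_h$, where $\mathbb{F}_h$ is the free group
of rank $h$.

We use two further classical results. The first is Dehn's lemma \cite{Papa}: a
simple closed curve in the boundary of a $3$-manifold that is null-homotopic in
the manifold bounds a properly embedded disk. The second is that the Dehn twists
about two curves with geometric intersection number at least two generate a free
group of rank two \cite[Theorem 3.14]{FM}.

\begin{lemma}\label{lem:heegaard}
For $h\geq 2$ there is a homomorphism
$\rho\colon\pi_1(\Sigma_h)\to\mathbb{F}_h\times\mathbb{F}_h$ whose kernel contains
no essential separating simple closed curve.
\end{lemma}

\begin{proof}
Let $P$ be a disk with $h$ holes, and let $V=P\times[-1,1]$, a handlebody of genus
$h$. Let $e_0,\dots,e_h\subset\partial V$ be the boundary curves of
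$P\times\{0\}$, with $e_0$ the outer one. Form a closed $3$-manifold $M$ by gluing
two copies of $V$ by
\[ \tau=T_{e_0}^{-2}\,T_{e_1}^{2h}\cdots T_{e_h}^{2h}. \]
Let $\rho$ be induced by the inclusions of the common boundary $\Sigma_h$ into the
two handlebodies.

Choose disjoint arcs $a_1,\dots,a_h$ in $P$, with $a_i$ joining $e_0$ to $e_i$.
They determine free generators $x_i$ of $\pi_1(V)=\pi_1(P)$, running
counterclockwise around the holes and numbered so that $w=x_1\cdots x_h$
represents $e_0$. The meridian $\partial(a_i\times[-1,1])$ crosses $e_0$ and $e_i$
once each, in opposite vertical directions, and misses the other $e_j$. Its image
under $\tau$ thus represents $x_i^{2h}w^{-2}$, up to conjugation and inversion. So
\[ \pi_1(M)=\langle\, x_1,\dots,x_h\mid x_1^{2h}=\dots=x_h^{2h}=w^2\,\rangle. \]
The element $w^2$ is central. It is nontrivial, as one sees by sending every $x_i$
to $1\in\Z$. Hence $\pi_1(M)$ is not a free product of two nontrivial groups. Also,
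$\pi_1(M)$ maps onto $(\Z/2\Z)^h$, so it cannot be generated by fewer than $h$
elements.

Suppose that a simple closed curve in the kernel of $\rho$ separates $\Sigma_h$
into pieces of genera $j$ and $h-j$, where $0<j<h$. By Dehn's lemma it bounds a
disk in each handlebody. The union of these disks splits $M$ as a connected sum of
manifolds with Heegaard splittings of genera $j$ and $h-j$. So $\pi_1(M)$ is a free
product of two groups, each generated by fewer than $h$ elements. Neither factor
can then be trivial, which is a contradiction.
\end{proof}

For a group $G$, let $G=G^1\supseteq G^2\supseteq\cdots$ be its lower central
series. The $k$th term $\N_k$ of the \emph{Johnson filtration} is the kernel of
$\MCG(\Sigma_g)\to\Out(\pi/\pi^{k+1})$, where $\pi=\pi_1(\Sigma_g)$. For $k\geq 1$
these groups form a central series of $\N_1=\I(\Sigma_g)$, so that
$\I(\Sigma_g)^k\subseteq\N_k$; see \cite{Johnson}.

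\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Every homomorphism $\pi_1(\Sigma_h)\to\MCG(\Sigma_g)$ is the monodromy of a
surface bundle \cite{EE}. By Lemmas~\ref{lem:criterion} and~\ref{lem:heegaard}, it
is therefore enough to embed $\mathbb{F}_h\times\mathbb{F}_h$ in $\N_k$ for each
$k\geq 1$.

Since $g\geq 3$, there is a chain $c_1,\dots,c_7$ of simple closed curves in
$\Sigma_g$: consecutive curves cross once, and the other pairs are disjoint. A
regular neighborhood $U_i$ of $c_i\cup c_{i+1}$ is a one-holed torus. Its boundary
$s_i$ is separating, so $T_{s_i}\in\I(\Sigma_g)$.

If $s_1$ and $s_2$ could be made disjoint, then $U_1$ and $U_2$ could be made
disjoint or nested, and $H_1(U_1)$ and $H_1(U_2)$ would be orthogonal or equal.
They are not orthogonal because $c_1$ crosses $c_2$ once. They are not equal
because $c_4$ misses $U_1$ and crosses $c_3$ once. So the geometric intersection
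number of $s_1$ and $s_2$ is positive, and it is even since the curves separate.
Thus $G=\langle T_{s_1},T_{s_2}\rangle$ is free of rank two. By symmetry, so is
$H=\langle T_{s_5},T_{s_6}\rangle$.

The groups $G$ and $H$ have disjoint supports, so they commute. As they are
centerless, they generate a copy of $G\times H$ in $\I(\Sigma_g)$. Hence $\N_k$
contains $G^k\times H^k$. Each factor is a nonabelian free group, and so contains
$\mathbb{F}_h$.
\end{proof}

\end{document}
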